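# A counting proof that $IC_4$ is strongly nonfinitely based

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusev, Sapir and Volkov proved that no finitely based finite semigroup generates a variety containing the 42-element monoid $IC_4$. We give a short proof from the definitions. It has no case distinction, and it uses neither the structure theory of finite semigroups nor the inherent nonfinite basability of the Brandt monoid. Its main step is that $m!$ grows faster than any exponential. The argument also applies to finite groupoids, which answers a question of the same authors.

## 1. Introduction

Words are nonempty unless stated otherwise, and $\operatorname{alph}(w)$ is the set of letters of $w$. The variety $\operatorname{var}S$ consists of the algebras that satisfy all identities of $S$. An algebra is *finitely based* if its identities all follow from finitely many of them.

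The monoid $IC_4$ consists of the partial injections $\alpha$ of the chain $0<1<2<3$ that preserve order and are *extensive*, meaning that $i\le i\alpha$ whenever $i\alpha$ is defined. Maps act on the right.

**Theorem 1** (Gusev, Sapir and Volkov [3, Theorem 8]). *The monoid $IC_4$ is strongly nonfinitely based: if $S$ is a finite semigroup and $IC_4\in\operatorname{var}S$, then $S$ is not finitely based.*

A letter is *linear* in a word if it occurs there exactly once. A word is *sparse* if a linear letter lies between any two occurrences of the same letter. A word $s$ is an *isoterm* for a semigroup $M$ if $M$ satisfies no identity $s\approx t$ with $t\ne s$.

### Previous results

O. Sapir and Volkov [6, Lemma 3.4 and Theorem 3.1] showed that sparse words are isoterms for $IC_4$, and proved Theorem 1 for $\mathscr R$-trivial $S$. The full theorem solved Problem 4.4 of Volkov's survey [7].

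To my knowledge, the proof in [3] is the only one in the literature. It quotes the isoterm lemma from [6] and splits into two cases.

- If $S$ lies in the pseudovariety $\mathbf{LDS}$, the structure theory of $\mathbf{DS}$, as developed by Shevrin and Almeida, supplies identities of $S$. A syntactic argument shows that they do not follow from identities in boundedly many letters.
- Otherwise, the Brandt monoid $B_2^1$ divides $S\times S$. The proof then invokes M. Sapir's theorem [5, Corollary 6.1] that $B_2^1$ is *inherently nonfinitely based*, that is, it lies in no finitely based locally finite variety.

That proof works for every monoid for which all sparse words are isoterms [3, Remark 9]. Hu, Luo and Volkov [4, Proposition 2.2] recently applied this criterion to a 10-element monoid.

### What is new

We replace both cases by one counting argument (Lemma 4), which works in every finite semigroup. Sections 2–4 prove Theorem 1 without quoting any result; the isoterm lemma is proved too.

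The new idea is to change the words used. In [3], the relevant words have no repeated factor of length two, so their length is at most quadratic in the number of letters. We only forbid the repetition of certain long blocks, which allows factorial length. The number of assignments of the letters in $S$ is merely exponential, so one word has room for a separate segment devoted to each assignment.

One more paragraph of proof gives a stronger theorem. A *groupoid* is a set with a binary operation, not necessarily associative.

**Theorem 2.** *Let $M$ be a semigroup for which every sparse word is an isoterm, for example $IC_4$. If $G$ is a finite groupoid and $M\in\operatorname{var}G$, then $G$ is not finitely based.*

Remark 10 of [3] asks whether a semigroup that is not inherently nonfinitely based can be strongly nonfinitely based relative to all finite groupoids. Section 5 shows that $IC_4$ is such a semigroup.

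### Borrowed ideas

Sparse words come from [6]. Lemma 3 adapts the spacing argument of [3, Proposition 6], and identities of the form $u\approx u^{k+1}$ also appear in [3]. The rank argument in Lemma 4 is the classical reason why the minimal ideal of a finite semigroup is a union of groups. Words that take values in a minimal ideal under every assignment are a known tool; see [1]. The semigroup of factors in Section 4 is the Dilworth–Perkins construction. For semirings, Wang, Yin and Wang [8] also build one identity with a part serving each assignment, using semilinear sets and random sampling.

## 2. Spread words

Let $n,\ell\ge1$, and let $X_0,X_1,\dots,X_{2n}$ be disjoint alphabets of $\ell$ letters each.

- A *block over $X_i$* is a word that lists the letters of $X_i$ once each, in any order.
- A *round* is a word $b_0b_1\cdots b_{2n}$, where $b_i$ is a block over $X_i$.
- An *$n$-spread word* is a product of rounds in which no block is used twice. Any value of $\ell$ is allowed.

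**Lemma 3.** *Let $u$ be an $n$-spread word, and let $s$ be a word with at most $n$ distinct letters. If $\theta(s)$ is a factor of $u$ for some substitution $\theta$ of words for letters, then $s$ is sparse.*

*Proof.* The word $u$ has two properties.

(a) *Two occurrences of the same letter are more than $2n\ell$ positions apart.* Indeed, at least $2n$ whole blocks lie between them.

(b) *A factor that occurs twice has length less than $2\ell$.* Adjacent blocks have disjoint alphabets, so any $\ell$ consecutive letters of $u$ from one $X_i$ form one of the blocks of $u$. These blocks are distinct, so each occurs in $u$ only once. A factor of length at least $2\ell$ contains a whole block, so it too occurs only once.

Suppose that $s$ is not sparse. Choose a shortest factor $xwx$ of $s$ that contains no linear letter of $s$, where $x$ is a letter and $w$ may be empty. By minimality, the letters of $xw$ are distinct, so $xw$ has length at most $n$. Each of these letters occurs at least twice in $s$, so by (b) its image has length less than $2\ell$. Hence $|\theta(xw)|<2n\ell$. But the first letter of $\theta(x)$ has two occurrences in $u$ at distance $|\theta(xw)|$, contrary to (a). ∎

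**Lemma 4.** *Let $S$ be a finite semigroup, let $k=|S|!$, and let $n\ge1$. Then $S$ satisfies $u\approx u^{k+1}$ for some $n$-spread word $u$.*

*Proof.* Put $q=|S|$, and choose $m$ so large that
$$m!\ \ge\ q\cdot q^{(2n+1)qm}. \tag{1}$$
Take alphabets $X_0,\dots,X_{2n}$ of size $\ell=qm$, with union $X$. There are $q^{(2n+1)qm}$ assignments $\varphi\colon X\to S$.

For $a\in S$, write $aS^1=\{a\}\cup aS$ and $\operatorname{rank}a=|aS^1|$. The set $abS^1$ is a subset of $aS^1$ and an image of $bS^1$. So the rank of a product is at most the rank of each factor.

*Step 1: one segment for each assignment.* For each $\varphi$, let $T_\varphi$ be the set of $\varphi$-values of all products of rounds. Choose $t_\varphi\in T_\varphi$ of least rank, and a shortest product of rounds $z_\varphi$ with $\varphi(z_\varphi)=t_\varphi$. Then $z_\varphi$ has at most $q$ rounds. Otherwise two of its initial products of rounds would have the same value, and the rounds between their ends could be deleted.

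Concatenate all the segments $z_\varphi$ in any order. By (1), the result has at most $m!$ rounds.

*Step 2: make the blocks distinct.* Go through the blocks from left to right. Suppose the current block $b$ is over $X_i$ and lies in the segment for $\varphi$. Among its $qm$ letters, some $m$ have the same $\varphi$-value. Permuting these letters gives $m!$ different blocks, all with value $\varphi(b)$. Fewer than $m!$ blocks over $X_i$ stand to the left of $b$, so one of these $m!$ blocks has not yet been used. Put it in place of $b$.

The resulting word $u$ is $n$-spread. For every $\varphi$, the segment for $\varphi$ still has $\varphi$-value $t_\varphi$.

*Step 3: check the identity.* Fix $\varphi$ and put $a=\varphi(u)$. The word $u$ has a factor with value $t_\varphi$, and $a^2\in T_\varphi$ because $u^2$ is a product of rounds. Therefore
$$\operatorname{rank}a\ \le\ \operatorname{rank}t_\varphi\ \le\ \operatorname{rank}a^2 .$$
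Since $a^2S^1\subseteq aS^1$, these two sets are equal. Thus left multiplication by $a$ permutes $aS^1$. This set has at most $q$ elements, so the $k$th power of the permutation is the identity. Applying it to $a\in aS^1$ gives $a^{k+1}=a$. ∎

## 3. Sparse words are isoterms for $IC_4$

The next statement is [6, Lemma 3.4]. We give a direct proof.

**Lemma 5.** *If $s$ is sparse and $IC_4$ satisfies $s\approx t$, then $s=t$.*

*Proof.* Multiply both sides on the left by one new letter and on the right by another. This preserves sparseness. So we may assume that $s$ and $t$ have the same first letter and the same last letter, and that these two letters are distinct and linear in both words. Factors named below may be empty.

*Claim. Suppose that $s=s_0a_1s_1\cdots a_js_j$, where $j\le3$ and each $a_i$ is a letter not occurring in $s_{i-1}s_i$. Then $t=t_0a_1t_1\cdots a_jt_j$ with $\operatorname{alph}(t_i)\subseteq\operatorname{alph}(s_i)$ for all $i$.*

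Assign to each letter $x$ the partial map that fixes $i$ when $x$ occurs in $s_i$, sends $i-1$ to $i$ when $x=a_i$, and is undefined elsewhere. The condition on the $a_i$ makes this map single-valued and injective. It raises each point of its domain by $0$ or $1$, so it belongs to $IC_4$. The value of $s$ sends $0$ to $j$, hence so does the value of $t$. Following the point $0$ through the letters of $t$ gives the required factorization. This proves the claim.

Now let $a,b$ be consecutive linear letters of $s$, and write $s=p\,a\,w\,b\,p'$. By the claim with $j=2$, the letters $a,b$ are linear in $t$, and $t$ has a factor $avb$ with $\operatorname{alph}(v)\subseteq\operatorname{alph}(w)$.

Since $s$ is sparse, no letter occurs twice in $w$. For any letter $x$ of $w$, write $w=w_1xw_2$ and apply the claim to $s=p\,a\,w_1\,x\,w_2\,b\,p'$. As $a,b$ are linear in $t$, we get $v=v_1xv_2$ with $\operatorname{alph}(v_i)\subseteq\operatorname{alph}(w_i)$. So $x$ occurs exactly once in $v$, and every letter that precedes it in $v$ also precedes it in $w$. Hence $v=w$.

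Thus $s$ and $t$ agree from each linear letter of $s$ to the next. Proceeding from their common first letter to their common last letter gives $s=t$. ∎

## 4. Proof of Theorem 1

Let $S$ be a finite semigroup with $IC_4\in\operatorname{var}S$, and let $\Sigma$ be a finite set of identities of $S$. Choose $n\ge1$ such that each identity in $\Sigma$ has at most $n$ distinct letters. By Lemma 4, $S$ satisfies $u\approx u^{k+1}$ for some $n$-spread word $u$ and some $k\ge1$. We show that this identity does not follow from $\Sigma$.

Let $F(u)$ be the semigroup consisting of the factors of $u$ and a zero. The product of two factors is their concatenation if that is a factor of $u$, and is $0$ otherwise.

*The semigroup $F(u)$ satisfies $\Sigma$.* Take $s\approx t$ in $\Sigma$ and an assignment in $F(u)$. If both sides have value $0$, they agree. If one side, say $s$, has a nonzero value, then $s$ is sparse by Lemma 3. Since $IC_4$ satisfies $s\approx t$, Lemma 5 shows that $s$ and $t$ are the same word.

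*The semigroup $F(u)$ violates $u\approx u^{k+1}$.* When each letter is assigned to itself, the left side has value $u$ and the right side has value $0$.

So $\Sigma$ is not a basis for the identities of $S$. ∎

## 5. The extension to groupoids

This section is not needed for Theorem 1.

*Proof of Theorem 2.* For a word $w=x_1x_2\cdots x_p$, let $[w]$ be the groupoid term $(\cdots((x_1x_2)x_3)\cdots)x_p$. Let $S$ be the finite semigroup of all self-maps of $G\cup\{*\}$, where $*$ is a new point. For $g\in G$, define $\rho_g\in S$ by $*\rho_g=g$ and $h\rho_g=hg$ for $h\in G$. Under an assignment $\varphi$ in $G$, the term $[w]$ has value $*\rho_{\varphi(x_1)}\cdots\rho_{\varphi(x_p)}$. Hence $G$ satisfies $[v]\approx[w]$ whenever $S$ satisfies $v\approx w$.

Let $\Sigma$ be a set of identities of $G$, each in at most $n$ letters. By Lemma 4 applied to $S$, the groupoid $G$ satisfies $[u]\approx[u^{k+1}]$ for some $n$-spread word $u$ and some $k\geq1$. Brackets may be ignored in the semigroups $M$ and $F(u)$. So the argument of Section 4, with the hypothesis on $M$ in place of Lemma 5, shows that $F(u)$ satisfies $\Sigma$ and violates $[u]\approx[u^{k+1}]$. Thus $\Sigma$ is not a basis for $G$. ∎

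To answer the question in [3, Remark 10], we also need that $IC_4$ is not inherently nonfinitely based. In [3] this is deduced from M. Sapir's classification of inherently nonfinitely based finite semigroups. Here is a direct check, using the standard pigeonhole proof that Zimin words are unavoidable [2, 9].

**Proposition 6.** *The monoid $IC_4$ lies in a finitely based locally finite variety.*

*Proof.* Put $Z_1=x_1$ and $Z_{j+1}=Z_jx_{j+1}Z_j$, and write $Z_5=Yx_1$.

First, $IC_4$ satisfies $Z_5\approx Y$. Fix an assignment and a point $p$. If $pY$ is undefined, so is $pZ_5$. Otherwise, for $1\le j\le5$, let $p_j$ be the image of $p$ under the prefix of $Z_5$ that precedes its suffix $Z_j$. Then $p=p_5\le p_4\le\dots\le p_1$. The chain has four points, so $p_{j+1}=p_j$ for some $j$. This means that $Z_jx_{j+1}$ fixes $p_j$. By extensivity, each letter of $Z_j$ fixes $p_j$, so $pY=p_j=pZ_5$.

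Next, fix an alphabet of $d$ letters, and put $L_1=1$ and $L_{j+1}=(L_j+1)(d^{L_j}+1)$. By induction, every word of length $L_j$ has a factor that is a substitution instance of $Z_j$. Indeed, cut a word of length $L_{j+1}$ into pieces of length $L_j+1$. Two pieces begin with the same $L_j$ letters. This gives two copies of one instance of $Z_j$ with a nonempty gap between them, which together form an instance of $Z_{j+1}$.

Consequently, the identity $Z_5\approx Y$ shortens every word of length at least $L_5$. Every $d$-generated semigroup satisfying it is therefore finite. So this identity and the associative law define a locally finite variety containing $IC_4$. ∎

By Lemma 5, Theorem 2 and Proposition 6, the monoid $IC_4$ is strongly nonfinitely based relative to all finite groupoids, but is not inherently nonfinitely based.

## References

1. J. Almeida and M. V. Volkov, *Profinite identities for finite semigroups whose subgroups belong to a given pseudovariety*, J. Algebra Appl. **2** (2003), 137–163.
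2. D. R. Bean, A. Ehrenfeucht and G. F. McNulty, *Avoidable patterns in strings of symbols*, Pacific J. Math. **85** (1979), 261–294.
3. S. V. Gusev, O. B. Sapir and M. V. Volkov, *Strongly nonfinitely based monoids*, J. Comb. Algebra **9** (2025), 129–144; arXiv:2301.12426.
4. X. Hu, Y. Luo and M. V. Volkov, *Laws for triangular matrices*, arXiv:2608.28657 (2026).
5. M. V. Sapir, *Problems of Burnside type and the finite basis property in varieties of semigroups*, Math. USSR-Izv. **30** (1988), 295–314.
6. O. B. Sapir and M. V. Volkov, *Catalan monoids inherently nonfinitely based relative to finite $\mathscr R$-trivial semigroups*, J. Algebra **633** (2023), 138–171.
7. M. V. Volkov, *The finite basis problem for finite semigroups*, Sci. Math. Jpn. **53** (2001), 171–199.
8. L. Wang, Q. Yin and A. Wang, *The strong nonfinite basis property of $S_7$*, arXiv:2610.13980 (2026).
9. A. I. Zimin, *Blocking sets of terms*, Math. USSR-Sb. **47** (1984), 353–364.
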